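# Primitive words are not a Petri net language

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word is primitive if it is not a proper power of another word. We prove that, over two or more letters, the primitive words do not form a Petri net language, even when silent transitions are allowed and acceptance is by reachability. In particular, no nondeterministic machine with reversal-bounded counters and no Parikh automaton accepts them. The same holds for Lyndon words and for unbordered words.

The proof rests on a new iteration theorem. After passing to a suitable free submonoid, one can pump a Petri net language so that the inserted factors can be chosen freely. By a second argument, we show that the primitive words also lie outside the full trio generated by all commutative languages. Thus a finite automaton cannot recognize them even with an arbitrary, possibly undecidable, test on how often it used each transition.

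## 1 Introduction

Primitivity is one of the basic notions of combinatorics on words. A *proper power* is a word $r^p$ with $r\neq\varepsilon$ and $p\ge 2$, and a non-empty word is *primitive* if it is not a proper power. Throughout, $\Sigma$ is an alphabet with at least two letters and $\mathsf{Prim}\subseteq\Sigma^*$ is the set of primitive words.

Despite this short definition, it has proved difficult to locate $\mathsf{Prim}$ among the standard language classes (see [6, 17] for surveys). Dömösi, Horváth, and Ito [5] conjectured in 1991 that it is not context-free, and this is still open. Petersen [19] showed that it has no unambiguous context-free grammar, and Horváth [10] showed that it is not linear. Nondeterminism is the main obstacle. To refute a nondeterministic machine, one has to turn one of its accepting runs into a run on an *exactly* periodic word. The usual pumping and interchange lemmas do not give this much control [6].

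**Primitive words and counters.** Next to pushdown automata, the classical one-way models with decidable emptiness are counter machines. They include reversal-bounded counter automata (RBCA) [11], the equally expressive Parikh automata [13], and the more powerful Petri nets, or vector addition systems with states (VASS) [8].

Counters are well suited to certifying primitivity. A word of length $n$ fails to be a $p$-th power if and only if $p\nmid n$ or two letters at distance $n/p$ differ, and an RBCA can guess and verify this. Unlike a pushdown automaton, it can run such tests in parallel for any finite set of primes. The problem is to decide whether a fixed number of counters can handle all primes at once. To our knowledge, none of the following questions has been answered before:

- **Q1:** Is $\mathsf{Prim}$ accepted by a nondeterministic RBCA?
- **Q2:** Is it accepted by a VASS? Here the counters must stay non-negative, so the machine checks an unbounded number of inequalities along a run.
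- **Q3:** Is it accepted by a Parikh automaton whose final semilinear test is replaced by an arbitrary one? Such a test could, for instance, factor the input length and compute greatest common divisors.

**Contribution I:** We answer (Q1) and (Q2):

- **MR1:** $\mathsf{Prim}$ is not a VASS language.

We show more precisely that a VASS that accepts all words $u^nv$ with $u\ne v$, $|u|=|v|$, and $n\ge3$ also accepts a proper power. No fixed pair $u,v$ can witness this, since $u^3u^*v$ is a regular set of primitive words. The pair has to depend on the machine.

We obtain it from a minimality argument. We restrict the VASS to a free submonoid on which the downward closure of its set of runs is minimal. A pump found there can then be inserted into a run over *any* smaller submonoid of the same kind, including one that is chosen after the pump.

Several ingredients are known. The ordering of VASS runs is due to Jančar [12] and Leroux [15], and downward closures of sets of runs were studied by Leroux and Schmitz [16]. Collections of cycles with canceling effects, extracted from a well-quasi ordering, are used by Baumann et al. [2] for integer counters and by Anand et al. [1] in an abstract setting. What is new is the minimization over free submonoids and the resulting freedom to choose the inserted words.

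**Contribution II:** We also answer (Q3):

- **MR2:** $\mathsf{Prim}$ is not the image of any commutative language under a rational transduction.

Pumping is unavailable here, because an arbitrary test may reject as soon as a single count changes. Instead, we rearrange one run, using the standard normal form for paths in finite graphs that underlies Parikh-boundedness [4]. The rearranged run is locally periodic outside a bounded number of places. If the input length has enough prime divisors, then one of them gives a period that avoids all these places.

## 2 Main Results: Primitive Words and Counters

| Language class | Contains $\mathsf{Prim}$? | Reference |
|---|---|---|
| Unambiguous context-free | no | [19] |
| Linear context-free | no | [10] |
| RBCA, Parikh automata, $\mathbb Z$-VASS | no | Corollary 2 |
| VASS (Petri nets) | no | Theorem 1 |
| Full trio generated by the commutative languages | no | Theorem 3 |
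| Context-free | open | [5] |

*Table 1. The primitive words and some classes of languages.*

**Vector addition systems with states.** A $d$-dimensional *VASS* is a tuple $\mathcal V=(S,\Sigma,T,q_0,q_f)$, where $S$ is a finite set of states, $q_0,q_f\in S$, and $T\subseteq S\times(\Sigma\cup\{\varepsilon\})\times\mathbb Z^d\times S$ is a finite set of transitions.

A *path* $\pi$ is a possibly empty sequence of consecutive transitions. It *reads* the concatenation of their labels, and its *effect* $\Delta(\pi)\in\mathbb Z^d$ is the sum of their vectors. A *cycle* is a path that begins and ends in the same state.

A *configuration* is a pair $\gamma=(q,\mathbf x)\in S\times\mathbb N^d$. We write $\gamma[c]$ for the value $\mathbf x[c]$ of counter $c$, and $\gamma+\mathbf e$ for $(q,\mathbf x+\mathbf e)$. We set $(q,\mathbf x)\le(q',\mathbf x')$ if $q=q'$ and $\mathbf x\le\mathbf x'$ componentwise.

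A path $\pi$ starting in $q$ is *enabled* at $(q,\mathbf x)$ if $\mathbf x+\Delta(\alpha)\ge\mathbf 0$ for every prefix $\alpha$ of $\pi$. It is then also enabled at every larger configuration. An *accepting run* is a path that is enabled at $(q_0,\mathbf 0)$ and leads to $(q_f,\mathbf 0)$. The language $L(\mathcal V)$ consists of the words read by accepting runs.

**Near-powers.** By a *code* we always mean a set $\{u,v\}\subseteq\Sigma^+$ of two distinct words of equal length. A *near-power* is a word $u^nv$, where $\{u,v\}$ is a code and $n\ge3$.

Every near-power is primitive. To see this, recall the theorem of Fine and Wilf [7]: a word of length at least $i+j$ with periods $i$ and $j$ has period $\gcd(i,j)$. Suppose $u^nv=r^p$ with $p\ge2$. Then $|r|\le(n+1)|u|/2\le(n-1)|u|$, so $u^n$ has period $g=\gcd(|u|,|r|)$. Hence its prefix $r$, and with it all of $u^nv$, is a power of a word of length $g$. This forces $u=v$, a contradiction.

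Our first main result is that a VASS cannot separate near-powers from proper powers.

**Theorem 1.** *Every VASS language that contains all near-powers contains a proper power. In particular, $\mathsf{Prim}$ is not a VASS language.*

RBCA, Parikh automata, and $\mathbb Z$-VASS (blind counter automata) accept the same languages, and all of these are VASS languages [8, 13]. We therefore obtain:

**Corollary 2.** *No RBCA, Parikh automaton, or $\mathbb Z$-VASS accepts $\mathsf{Prim}$.*

**Counting automata.** A *counting automaton* is a tuple $\mathcal A=(S,\Sigma,T,q_0,q_f,Z)$. The first five components form a finite automaton with $\varepsilon$-transitions, and $Z\subseteq\mathbb N^T$ is an arbitrary set. For a path $\pi$, let $\Psi(\pi)\in\mathbb N^T$ count the occurrences of each transition. The automaton accepts $w$ if some path $\pi$ from $q_0$ to $q_f$ reads $w$ and satisfies $\Psi(\pi)\in Z$.

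A language is *commutative* if it is closed under permuting the letters of its words. Counting automata accept exactly the images of commutative languages under rational transductions (see the appendix). These images form the full trio generated by the commutative languages, see [3, 14]. This class contains undecidable languages, so it is not covered by Theorem 1.

**Theorem 3.** *Every counting automaton that accepts all near-powers accepts a proper power. In particular, $\mathsf{Prim}$ does not belong to the full trio generated by the commutative languages.*

**Conjugates.** Words $xy$ and $yx$ are *conjugate*. Both of our language classes are closed under the operation $L\mapsto\{yx\mid xy\in L\}$, as shown in the appendix. Since conjugates of primitive words are primitive, this yields:

**Corollary 4.** *Suppose $L\subseteq\mathsf{Prim}$ contains a conjugate of every primitive word. Then $L$ is accepted neither by a VASS nor by a counting automaton. This applies to the Lyndon words and to the non-empty unbordered words.*

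For the last sentence, recall that every primitive word has a conjugate that is a Lyndon word, that Lyndon words are unbordered, and that non-empty unbordered words are primitive [18].

**Beyond counters.** Our results do not settle the conjecture that $\mathsf{Prim}$ is not context-free. The proof of Theorem 1 needs a well-quasi ordering on configurations under which enabled paths stay enabled. For a stack, the subword ordering lacks this compatibility. For the same reason, the proof does not cover counters with unrestricted zero tests.

## 3 Finding wildcards in VASS languages

**Proof overview.** This section proves Theorem 1. Fix a $d$-dimensional VASS $\mathcal V=(S,\Sigma,T,q_0,q_f)$ and let $L=L(\mathcal V)$. We look for a subset of $L$ in which all but a bounded number of positions can be filled at will. A *wildcard family* over a code $C$ is a language
$$\bigcup_{n\ge0} w_0\,C^{na_1}\,w_1\cdots C^{na_r}\,w_r,$$
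where $r\ge1$, $a_1,\dots,a_r\ge1$, and $w_0,\dots,w_r\in C^*$. It is essential that the fixed words $w_i$ belong to $C^*$ too, since this allows us to copy them into the free positions.

**Proposition 5.** *Suppose that for every code $\{u,v\}$, we have $u^nv\in L$ for infinitely many $n$. Then $L$ includes a wildcard family.*

**Lemma 6.** *Every wildcard family contains a proper power.*

Theorem 1 is immediate from these two statements. We first prove the lemma.

*Proof (Lemma 6).* We regard $C$ as an alphabet and measure lengths in letters of $C$. Let $A=a_1+\dots+a_r$ and $W=|w_0\cdots w_r|$, and pick a prime $p>A$. Since $p\nmid A$, there is an $n>pW$ such that $p$ divides $N=nA+W$.

The words of the family with parameter $n$ have length $N$ and have $W$ prescribed letters. Counting from zero, the $t$-th prescribed letter is at position $nA_t+t$, where $A_t$ is a partial sum of the $a_i$. We claim that these positions are distinct modulo $N/p$. Otherwise, there are $t<t'$ and $0<j<p$ with
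$$n(A_{t'}-A_t)+(t'-t)=jN/p,$$
that is,
$$n\cdot\bigl(p(A_{t'}-A_t)-jA\bigr)=jW-p(t'-t).$$
Since $p\nmid jA$, the left side has absolute value at least $n$. The right side has absolute value at most $pW<n$, a contradiction.

We can therefore fill the free positions so that the letter at each position depends only on its residue modulo $N/p$. The resulting word is a $p$-th power. ∎

The proof of Proposition 5 has four steps. We choose a *stable* code $C$. We find a *pump* whose cycles read powers of a prescribed word of $C^*$. We *saturate* the pump, so that on each cycle, every counter is either small between codewords or can be made as large as we like. Finally, we rearrange the cycles so that they read arbitrary words over a new code $C'\subseteq C^*$. Stability then supplies a run over $C'$ into which they can be inserted.

**Stable codes.** A quasi ordering is a *well-quasi ordering* (WQO) if every infinite sequence $x_1,x_2,\dots$ has indices $i<j$ with $x_i\le x_j$. In a WQO, every upward closed set is the upward closure of a finite set, and there is no infinite strictly descending chain of downward closed sets.

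By Dickson's lemma, the configurations form a WQO. By Higman's lemma [9], if $X$ is a WQO, then so is $X^*$ under *embedding*. Here $x_1\cdots x_k$ embeds into $y_1\cdots y_m$ if there are $j_1<\dots<j_k$ with $x_i\le y_{j_i}$ for all $i$.

Let $X$ be the set of pairs $(\gamma,b)$, where $\gamma$ is a configuration and $b\in\{0,1\}$. We order $X$ componentwise, with $0<1$.

Let $C$ be a code and $\rho$ an accepting run that reads a word in $C^*$. A point of $\rho$ is a *$C$-boundary* if the word read up to that point belongs to $C^*$. The *$C$-trace* of $\rho$ is the element of $X^*$ that lists all configurations along $\rho$, with bit $1$ exactly at the $C$-boundaries. We define
$$D(C)=\{\xi\in X^*\mid \xi\text{ embeds into the $C$-trace of an accepting run on a word in }C^*\}.$$
A code $C$ is *stable* if $D(C')=D(C)$ for every code $C'\subseteq C^*$.

**Lemma 7.** *There is a stable code $C$. Moreover, there is a number $\theta\ge1$ such that $D(C)$ is closed under increasing counter values that are at least $\theta$.*

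*Proof.* If $C'\subseteq C^*$, then every run on a word in $C'^*$ is a run on a word in $C^*$, and each of its $C'$-boundaries is a $C$-boundary. Hence $D(C')\subseteq D(C)$. The sets $D(C)$ are downward closed in the WQO $X^*$, so we can choose $C$ with $D(C)$ minimal. This code is stable.

The complement of $D(C)$ is the upward closure of a finite set $F$. Let $\theta\ge1$ bound all counter values occurring in $F$. Suppose $\xi'$ arises from $\xi\in D(C)$ by increasing values that are at least $\theta$. Any embedding of an element of $F$ into $\xi'$ is also an embedding into $\xi$. No such embedding exists, so $\xi'\in D(C)$. ∎

For the rest of this section, we fix $C=\{u,v\}$ and $\theta$ as in Lemma 7.

**Pumps.** Consider a sequence $(\gamma_1,\lambda_1),\dots,(\gamma_k,\lambda_k)$, where each $\gamma_i$ is a configuration and $\lambda_i$ is a cycle on the state of $\gamma_i$ that reads a word in $C^*$. We write
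$$\mathbf e_i=\Delta(\lambda_1)+\dots+\Delta(\lambda_i),\qquad \mathbf e_0=\mathbf 0.$$
The *base* of the sequence is $(\gamma_1,b_1)\cdots(\gamma_k,b_k)\in X^*$, where $b_i=1$ if and only if $\lambda_i$ reads a non-empty word. The sequence is a *pump* if

- **(P1)** $\mathbf e_i\ge\mathbf 0$ for all $i$, and $\mathbf e_k=\mathbf 0$,
- **(P2)** each $\lambda_i$ is enabled at $\gamma_i+\mathbf e_{i-1}$, and
- **(P3)** its base belongs to $D(C)$.

A *variant* of $\lambda_i$ is a cycle that is enabled at $\gamma_i+\mathbf e_{i-1}$ and has effect $\Delta(\lambda_i)$. It may read a different word.

**Lemma 8.** *Let $(\gamma_i,\lambda_i)_{1\le i\le k}$ be a pump, let $n\ge 0$, and let each $\mu_i$ be a concatenation of $n$ variants of $\lambda_i$.*

1. *Each $\mu_i$ is enabled at $\gamma_i+n\mathbf e_{i-1}$.*
2. *Let $\rho_0\rho_1\cdots\rho_k$ be an accepting run such that for each $i$, the configuration $\delta_i$ reached by $\rho_0\cdots\rho_{i-1}$ satisfies $\delta_i\ge\gamma_i$. Then $\rho_0\mu_1\rho_1\cdots\mu_k\rho_k$ is an accepting run.*

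*Proof.* Starting from $\gamma_i+n\mathbf e_{i-1}$, the first $j<n$ variants lead to $\gamma_i+(n-j)\mathbf e_{i-1}+j\mathbf e_i$. By (P1), this is at least $\gamma_i+\mathbf e_{i-1}$, so the next variant is enabled. This proves the first claim.

For the second, we see by induction on $i$ that $\mu_i$ leads from $\delta_i+n\mathbf e_{i-1}$ to $\delta_i+n\mathbf e_i\ge\delta_i$, where $\rho_i$ is enabled. Since $\mathbf e_k=\mathbf 0$, the run ends in $(q_f,\mathbf 0)$. ∎

We will also need to move the starting point of a cycle. Suppose a cycle $\alpha\beta$ is enabled at $\gamma+\mathbf e$, where $\mathbf e\ge\mathbf 0$ and $\mathbf e+\Delta(\alpha\beta)\ge\mathbf 0$. Let $\gamma'$ be the configuration reached from $\gamma+\mathbf e$ by $\alpha$. Then
$$\beta\alpha\text{ is enabled at }\gamma'+\mathbf e.\tag{1}$$
Indeed, $\beta$ is enabled at $\gamma'$ and hence at $\gamma'+\mathbf e$. From there it leads to $\gamma+2\mathbf e+\Delta(\alpha\beta)\ge\gamma+\mathbf e$, where $\alpha$ is enabled.

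**Constructing periodic pumps.** The next lemma is the only place where we use the hypothesis of Proposition 5.

**Lemma 9.** *Under the hypothesis of Proposition 5, for every $z\in C^+$ there is a pump in which every cycle reads a word in $z^*$ and some cycle reads a non-empty word.*

*Proof.* Pick $y\in C^+$ with $y\neq z$ and $|y|=|z|$. For infinitely many $n$, there is an accepting run $\rho^{(n)}$ on $z^ny$. Consider a point of $\rho^{(n)}$ at which $j$ letters have been read. Its *phase* is $j\bmod|z|$ if $j\le n|z|$, and $j-(n-1)|z|$ otherwise. Thus phases lie in $[0,2|z|]$, and each run starts in phase $0$ and ends in phase $2|z|$.

We encode each step of a run by its transition, its source and target phases, and its source configuration. We compare steps by requiring equality of the first three components and $\le$ on the last. By Higman's lemma, there are $n<n'$ such that the sequence of steps of $\rho^{(n)}$ embeds into that of $\rho^{(n')}$. Accordingly, write
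$$\rho^{(n)}=t_1\cdots t_{k-1},\qquad \rho^{(n')}=\kappa_1t_1\kappa_2\cdots t_{k-1}\kappa_k,$$
with transitions $t_i$ and paths $\kappa_i$. Let $\delta_1,\dots,\delta_k$ be the configurations along $\rho^{(n)}$.

Each $\kappa_i$ begins and ends in the state and in the phase of $\delta_i$. With $\mathbf e_i=\Delta(\kappa_1)+\dots+\Delta(\kappa_i)$, it leads from $\delta_i+\mathbf e_{i-1}$ to $\delta_i+\mathbf e_i$. The embedding gives $\mathbf e_i\ge\mathbf 0$ for $i<k$. Moreover, $\mathbf e_k=\mathbf 0$, since both runs are accepting.

Suppose $\kappa_i$ reads a non-empty word. Since its two ends have the same phase, this word lies within the prefix $z^{n'}$, and its length is a multiple of $|z|$. We can thus write $\kappa_i=\alpha_i\beta_i$, where $\alpha_i$ ends in phase $0$. Then $\beta_i\alpha_i$ reads a power of $z$. If $\kappa_i$ reads $\varepsilon$, let $\alpha_i$ be empty and $\beta_i=\kappa_i$.

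Let $\gamma_i$ be the configuration of $\rho^{(n')}$ after $\alpha_i$, and let $\lambda_i=\beta_i\alpha_i$. We have verified (P1), and (P2) follows from (1). The $\gamma_i$ occur at distinct points of $\rho^{(n')}$, in this order, and $\gamma_i$ occurs at a $C$-boundary whenever $\lambda_i$ reads a non-empty word. This gives (P3). Finally, some $\lambda_i$ reads a non-empty word because $n<n'$. ∎

**Saturating pumps.** Given a pump, we call counter $c$ *large at $i$* if $\gamma_i[c]\ge\theta$, and *small at $i$* otherwise. By Lemma 7, increasing a counter in $\gamma_i$ that is large at $i$ yields a pump again.

A pump is *saturated* if the following holds for every $i$ and every prefix $\alpha$ of $\lambda_i$ that reads a word in $C^*$: in the configuration reached from $\gamma_i+\mathbf e_{i-1}$ by $\alpha$, all counters that are small at $i$ have values below $\theta$.

**Lemma 10.** *For every pump, there is a saturated pump with the same cycles.*

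*Proof.* Let $\lambda_i=\alpha\beta$, where $\alpha$ reads a word in $C^*$. Since $|u|=|v|$, so does $\beta$. Let $\gamma'$ be the configuration reached from $\gamma_i+\mathbf e_{i-1}$ by $\alpha$. We first show that replacing $(\gamma_i,\lambda_i)$ with $(\gamma',\beta\alpha)$ yields a pump. We call this *rotating by $\alpha$*.

Condition (P1) is unaffected, and (P2) follows from (1). For (P3), take an accepting run on a word in $C^*$ whose $C$-trace contains the old base. Let $\delta_j\ge\gamma_j$ be the configurations selected by the embedding. By Lemma 8, inserting each $\lambda_j$ once at $\delta_j$ gives an accepting run. Non-empty words are inserted only at $C$-boundaries, and they belong to $C^*$. So the new run again reads a word in $C^*$.

In the new run, the configuration before $\lambda_j$ is at least $\gamma_j$, and the configuration after the prefix $\alpha$ of $\lambda_i$ is at least $\gamma'$. These points are $C$-boundaries whenever the respective cycle reads a non-empty word. Hence the new base embeds into the $C$-trace of the new run, which proves (P3).

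Now choose, among all pumps with the given cycles, one that maximizes the number of pairs $(i,c)$ with $c$ large at $i$. Suppose it is not saturated. Then there are $i$, $\alpha$, $\beta$, and $\gamma'$ as above and a counter $c$ with $\gamma_i[c]<\theta\le\gamma'[c]$.

We rotate by $\alpha$, increase counter $c$ in $\gamma'$ by $\theta$, and then rotate by $\beta$. Each of these operations yields a pump. In the end, the $i$-th cycle is $\lambda_i$ again, and its configuration is
$$\gamma_i+\mathbf e_{i-1}+\mathbf e_i+\theta\cdot\mathbf 1_c,$$
where $\mathbf 1_c$ is the $c$-th unit vector. All other configurations are unchanged. Thus $c$ has become large at $i$ and no large counter has become small, contradicting maximality. ∎

**Creating wildcards.** The threshold $\theta$ does not depend on the word $z$ in Lemma 9. We may therefore choose $z$ so long that the small counters must repeat their values within it. We use the following form of the pigeonhole principle.

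**Lemma 11.** *Let $M\ge1$, $h=M!$, and $K=M^2h$. If a sequence $x_0,\dots,x_K$ takes at most $M$ values, then there are indices*
$$i_1<j_1\le i_2<j_2\le\dots\le i_r<j_r$$
*with $x_{i_t}=x_{j_t}$ for all $t$ and $\sum_t(j_t-i_t)=h$.*

*Proof.* Each of the $Mh$ intervals $[gM,(g+1)M]$ with $0\le g<Mh$ contains two equal entries at some distance $\ell\in[1,M]$. One value of $\ell$ occurs for at least $h$ intervals. Take $h/\ell$ of these. ∎

*Proof (Proposition 5).* Let $M=|S|\theta^d$, and let $h$ and $K$ be as in Lemma 11. We set
$$z=u^Kv,\qquad z^+=u^{K+h}v,\qquad z^-=u^{K-h}v.$$
By Lemmas 9 and 10, there is a saturated pump $(\gamma_i,\lambda_i)_{1\le i\le k}$ in which $\lambda_i$ reads $z^{m_i}$ and not all $m_i$ are zero. Let $m$ be the product of the non-zero $m_i$, and define
$$U=z^{2m},\qquad V=z^+z^{m-1}z^-z^{m-1}.$$
These words belong to $C^*$ and have equal length. They differ in their $(K+1)$-st codeword. Hence $C'=\{U,V\}$ is a code, and $D(C')=D(C)$ by stability.

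Fix $i$ with $m_i>0$ and write $\lambda_i=\sigma_1\cdots\sigma_K\tau$, where each $\sigma_j$ reads $u$. For $0\le j\le K$, consider the configuration reached from $\gamma_i+\mathbf e_{i-1}$ by $\sigma_1\cdots\sigma_j$. Let $x_j$ consist of its state and of the values of the counters that are small at $i$. By saturation, the $x_j$ take at most $M$ values.

Lemma 11 therefore yields non-overlapping factors of $\sigma_1\cdots\sigma_K$ with the following properties. Each is a cycle that reads a power of $u$ and has effect zero on all counters that are small at $i$. Together, they read $u^h$.

Consider the cycle $\Lambda_i=\lambda_i^{m/m_i}$, which reads $z^m$. We obtain $\Lambda_i^+$ by doubling each of the selected factors in its first copy of $\lambda_i$, and $\Lambda_i^-$ by deleting them. Then the cycles
$$\Lambda_i\Lambda_i\qquad\text{and}\qquad\Lambda_i^+\Lambda_i^-$$
have the same effect on all counters, and they read $U$ and $V$, respectively.

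Let $F_i$ be the set of all concatenations of $m_i$ cycles, each of which is one of these two. For indices with $m_i=0$, let $F_i=\{\lambda_i^{2m}\}$. In both cases, $F_i$ is a finite set of cycles with effect $2m\Delta(\lambda_i)$, and the words they read are exactly those in $(C')^{m_i}$.

By the first part of Lemma 8, $\lambda_i^{2m}$ is enabled at $\gamma_i+2m\mathbf e_{i-1}$. Every $\mu\in F_i$ arises from $\lambda_i^{2m}$ by doubling or deleting factors with effect zero on the counters that are small at $i$. On these counters, the effect of any prefix of $\mu$ thus equals the effect of some prefix of $\lambda_i^{2m}$. So they stay non-negative when $\mu$ is started at $\gamma_i+2m\mathbf e_{i-1}$.

Since $F_i$ is finite, we can increase the large counters of $\gamma_i$ to obtain a configuration $\hat\gamma_i$ such that every $\mu\in F_i$ is enabled at $\hat\gamma_i+2m\mathbf e_{i-1}$. By Lemma 7, the sequence $(\hat\gamma_i,\lambda_i^{2m})_{1\le i\le k}$ is a pump. In this pump, all members of $F_i$ are variants of $\lambda_i^{2m}$.

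The base of this pump lies in $D(C)=D(C')$. Hence there is an accepting run $\rho_0\cdots\rho_k$ on a word $w\in C'^*$ such that each $\rho_0\cdots\rho_{i-1}$ reaches a configuration that is at least $\hat\gamma_i$, and ends at a $C'$-boundary whenever $m_i>0$.

Let $a_1,\dots,a_r$ be the non-zero $m_i$, in order. Cutting $w$ at the corresponding boundaries gives $w=w_0\cdots w_r$ with all $w_j\in C'^*$. By Lemma 8, for every $n\geq 0$ we may insert any $n$ members of $F_i$ in front of $\rho_i$, simultaneously for all $i$. Therefore
$$w_0\,(C')^{na_1}\,w_1\cdots(C')^{na_r}\,w_r\subseteq L\qquad\text{for every }n\ge0.\qquad∎$$

## 4 Rearranging runs of counting automata

We now prove Theorem 3. We turn a run on one near-power into a run on a proper power, without changing how often any transition is used. Besides Lemma 11, we need a standard normal form for paths (cf. [4]), whose proof we include for completeness.

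**Lemma 12.** *Consider a directed multigraph with $s$ vertices and $e$ edges. The edges of any path can be permuted to form a path with the same endpoints of the form*
$$\alpha_0\kappa_1^{n_1}\alpha_1\cdots\kappa_r^{n_r}\alpha_r,$$
*where $|\alpha_0\cdots\alpha_r|\le s^2$, $r\le(e+1)^s$, and each $\kappa_i$ is a cycle with $1\le|\kappa_i|\le s$.*

*Proof.* Cut the path at the first visit of each vertex. This gives at most $s$ segments. As long as a segment repeats a vertex, remove from it a non-empty cycle of length at most $s$. The remaining path has length at most $s^2$ and visits the same vertices as the original one. There are at most $(e+1)^s$ distinct removed cycles. For each of them, reinsert all its copies consecutively at a visit of its starting vertex on the remaining path. ∎

*Proof (Theorem 3).* Let $\mathcal A$ be a counting automaton with $s$ states that accepts all near-powers. Let $h=s!$ and $K=s^2h$, and pick distinct letters $a,b\in\Sigma$. We set $z=a^Kb$ and
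$$U=z^{2h},\qquad V=a^{K+h}b\;z^{h-1}\;a^{K-h}b\;z^{h-1}.$$
Moreover, let
$$e=s^{K+2},\qquad B=s^2+h(e+1)^s,$$
and let $N$ be a product of $B+1$ distinct primes.

The word $U^{N-1}V$ is a near-power. It thus has an accepting path $\pi_1\cdots\pi_m\tau$, where $m=2h(N-1)$, each $\pi_i$ reads $z$, and $\tau$ reads $V$. Split each $\pi_i$ into $K+1$ paths that read one letter each. The *type* of $\pi_i$ is the sequence of the $K+2$ states at the cut points, including both ends.

We view each type as an edge from its first state to its last. This gives a multigraph with $s$ vertices and at most $e$ edges, in which the types of $\pi_1,\dots,\pi_m$ form a path. Permuting the $\pi_i$ changes neither the word read nor the transition counts. We may therefore assume that this path of types has the form given by Lemma 12.

Call an index $i\in[1,m]$ *good* if $i+h\le m$ and $\pi_i$ and $\pi_{i+h}$ have the same type. Each $|\kappa_j|$ divides $h$. Hence an index that is not good lies in some $\alpha_j$ or among the last $h$ indices of some $\kappa_j^{n_j}$. It follows that at most $B$ indices are not good.

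For $1\le k<N$, the $k$-th copy of $U$ begins with the path $\pi_{\iota(k)}$, where $\iota(k)=2h(k-1)+1$. For each prime $p$ dividing $N$, let
$$J_p=\{jN/p\mid 0<j<p\}.$$
These $B+1$ sets are pairwise disjoint. So there is a prime $p\mid N$ such that $\iota(k)$ is good for all $k\in J_p$.

Let $k\in J_p$ and $i=\iota(k)$, and let $x_0,\dots,x_{K+1}$ be the common type of $\pi_i$ and $\pi_{i+h}$. Applying Lemma 11 with $M=s$ to $x_0,\dots,x_K$, we find non-overlapping cycles in $\pi_{i+h}$ that together read $a^h$. We remove each of them from $\pi_{i+h}$ and insert it into $\pi_i$ at the cut point with the same index as its starting point. This is possible because the types agree. Now $\pi_i$ reads $a^{K+h}b$ and $\pi_{i+h}$ reads $a^{K-h}b$. In other words, the $k$-th copy of $U$ has become $V$.

Doing this for all $k\in J_p$ produces a path from $q_0$ to $q_f$ with the original transition counts. It is therefore accepting, and it reads the proper power $(U^{N/p-1}V)^p$. ∎

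## References

1. A. Anand, S. Schmitz, L. Schütze, G. Zetzsche. Verifying unboundedness via amalgamation. *LICS*, 2024.
2. P. Baumann, F. D'Alessandro, M. Ganardi, O. Ibarra, I. McQuillan, L. Schütze, G. Zetzsche. Unboundedness problems for machines with reversal-bounded counters. *FoSSaCS*, 2023.
3. J. Berstel. *Transductions and Context-Free Languages*. Teubner, 1979.
4. M. Blattner, M. Latteux. Parikh-bounded languages. *ICALP*, 1981.
5. P. Dömösi, S. Horváth, M. Ito. On the connection between formal languages and primitive words. *Proc. First Session on Scientific Communication*, University of Oradea, 1991.
6. P. Dömösi, M. Ito. *Context-Free Languages and Primitive Words*. World Scientific, 2014.
7. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16, 1965.
8. S. A. Greibach. Remarks on blind and partially blind one-way multicounter machines. *Theoret. Comput. Sci.* 7, 1978.
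9. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
10. S. Horváth. Strong interchangeability and nonlinearity of primitive words. *Algebraic Methods in Language Processing*, University of Twente, 1995.
11. O. H. Ibarra. Reversal-bounded multicounter machines and their decision problems. *J. ACM* 25, 1978.
12. P. Jančar. Decidability of a temporal logic problem for Petri nets. *Theoret. Comput. Sci.* 74, 1990.
13. F. Klaedtke, H. Rueß. Monadic second-order logics with cardinalities. *ICALP*, 2003.
14. M. Latteux. Cônes rationnels commutatifs. *J. Comput. Syst. Sci.* 18, 1979.
15. J. Leroux. Vector addition system reachability problem: a short self-contained proof. *POPL*, 2011.
16. J. Leroux, S. Schmitz. Demystifying reachability in vector addition systems. *LICS*, 2015.
17. G. Lischke. Primitive words and roots of words. *Acta Univ. Sapientiae, Informatica* 3, 2011.
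18. M. Lothaire. *Combinatorics on Words*. Addison-Wesley, 1983.
19. H. Petersen. The ambiguity of primitive words. *STACS*, 1994.

## A Additional material on Section 2

**Counting automata and commutative languages.** Let $\mathcal A$ be a counting automaton with transitions $T$ and test $Z$. The language $\{x\in T^*\mid\Psi(x)\in Z\}$ is commutative. A finite transducer maps it onto the language of $\mathcal A$: it checks that its input is a path from $q_0$ to $q_f$ and outputs the word this path reads.

Conversely, consider a finite transducer and a commutative language $L_0$. We may assume that the transducer has one initial and one final state and outputs at most one letter per transition. Whether the input along a path belongs to $L_0$ depends only on the transition counts of the path. Keeping the outputs as labels and using this condition as the test gives a counting automaton for the image of $L_0$.

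**Closure under conjugation.** Given a $d$-dimensional VASS for $L$, we accept $\{yx\mid xy\in L\}$ with three groups of $d$ counters. The new VASS guesses a state $q$, remembers it, and then works in four stages:

1. Using $\varepsilon$-transitions, it adds the same arbitrary vector to the first and second groups.
2. It simulates a path from $q$ to $q_f$ on the first group, reading $y$.
3. It simulates a path from $q_0$ to $q$ on the third group, reading $x$.
4. Using $\varepsilon$-transitions, it subtracts the same arbitrary vector from the second and third groups.

If $\mathbf x$ is the vector chosen in the first stage, then all counters can end at zero exactly when the two simulated paths lead from $(q,\mathbf x)$ to $(q_f,\mathbf 0)$ and from $(q_0,\mathbf 0)$ to $(q,\mathbf x)$.

For a counting automaton, we guess $q$ and perform only the second and third stages, without counters. The new test adds up the counts of all copies of each original transition and checks that the resulting vector belongs to $Z$.
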